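\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cangle}{\widetilde{\angle}}
\newcommand{\Sierpinski}{Sierpi{\'n}ski}
\DeclareMathOperator{\CAT}{CAT}

\begin{document}

\title[Local connectivity and quasi-isometry]{Locally connected and Menger boundaries of CAT(0) groups under quasi-isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\CAT(0)$ group does not determine its visual boundary, and it is an open question whether it determines if the boundary is locally connected. We prove that local connectivity of the boundary is a quasi-isometry invariant of groups acting geometrically on piecewise Euclidean $\CAT(0)$ $2$--complexes whose angles are rational multiples of $\pi$. So is having Menger curve or \Sierpinski\ carpet boundary. This covers all square complexes and all $2$--dimensional Coxeter groups, with no assumption on how the flats intersect. The proof depends on a new quasi-isometry invariant of arbitrary $\CAT(0)$ groups without $3$--flats.
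\end{abstract}

\maketitle

\section{Introduction}

Every quasi-isometry between word hyperbolic groups induces a homeomorphism of Gromov boundaries. To compute the boundary of one hyperbolic group is therefore to learn something about its whole quasi-isometry class. This principle fails for $\CAT(0)$ groups, already in dimension two. Croke--Kleiner found a group acting geometrically on two $\CAT(0)$ $2$--complexes with nonhomeomorphic visual boundaries \cite{CK00}. Schreve--Stark showed that even the presence of a nonplanar graph in the boundary can depend on the metric \cite{SS}.

The first nonhyperbolic $\CAT(0)$ groups with Menger curve boundary were found by Haulmark--Hruska--Sathaye \cite{HHS20}. Their examples have isolated flats. In that setting the boundary depends only on the group \cite{HK05}, and Hruska--Ruane have determined when it is locally connected \cite{HR21}. Local connectivity is the essential first step in recognizing a Menger curve. Without isolated flats, it is not known to be a property of the group at all. The following question is recorded in Dani's survey \cite[\S4.3]{Dan18}.

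\begin{quest}\label{quest:LC}
Can a group act geometrically on two $\CAT(0)$ spaces, exactly one of which has locally connected boundary?
\end{quest}

In this article we show that this cannot happen among rational $2$--complexes, even if the group is allowed to vary in its quasi-isometry class. A \emph{rational $2$--complex} is a proper, locally finite $\CAT(0)$ complex of dimension at most two whose faces are convex Euclidean polygons, with all angles in $(\pi/m)\Z$ for some fixed integer $m$. Examples include $\CAT(0)$ square complexes, $\CAT(0)$ complexes of equilateral triangles, and the Davis--Moussong complexes of Coxeter systems with $1$--dimensional nerve. The two complexes of Croke--Kleiner can be chosen to be rational.

\begin{thm}\label{thm:Main}
Let $G$ and $H$ be quasi-isometric groups. Suppose $G$ acts geometrically on a rational $2$--complex $X$, and $H$ acts geometrically on an arbitrary proper $\CAT(0)$ space $Y$. If $\partial Y$ is locally connected, then so is $\partial X$.
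\end{thm}

\begin{thm}\label{thm:Menger}
In the setting of Theorem~\ref{thm:Main}, suppose $G$ acts cellularly. If $\partial Y$ is the Menger curve or the \Sierpinski\ carpet, then $\partial X$ is homeomorphic to $\partial Y$.
\end{thm}

Since a quasi-isometry need not induce any map of boundaries, we work with a property of the space itself. A \emph{horocone} in a $\CAT(0)$ space $X$ is a set of the form
\[
   V=\{\,x\in X \mid b(x)\le c\,d(p,x)\,\},
\]
where $b$ is a Busemann function with any additive normalization, $p\in X$, and $0\le c<1$. An open set is \emph{deep} if it contains arbitrarily large balls. We say that $X$ is \emph{horoconnected} if the complement of each horocone has at most one deep component. The first two parts of the next theorem require no cell structure.

\begin{thm}\label{thm:Horo}
Let $X$ and $Y$ be quasi-isometric proper $\CAT(0)$ spaces, each admitting a geometric group action. Suppose $X$ contains no $3$--flat.
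\begin{enumerate}
\item If $Y$ is horoconnected, then so is $X$.
\item If $\partial Y$ is locally connected, then $X$ is horoconnected.
\item If $X$ is a rational $2$--complex, then $\partial X$ is locally connected if and only if $X$ is horoconnected.
\end{enumerate}
\end{thm}

The main idea is as follows. A horocone with two deep complementary components splits the compactly supported cohomology of $X$, and hence of $Y$, as a direct sum. The points of $Y$ near which both summands are visible form a wall. If $\partial Y$ is locally connected, then in an asymptotic cone every geodesic that reaches the wall can be continued inside it. On the other hand the wall inherits from the horocone a Lipschitz flow to infinity. We show that in dimension two these properties are incompatible.

Combining our results with the theorem of Camp--Mihalik \cite{CM14} that virtual factor separators detect non--local connectivity for one-ended irreducible right-angled Coxeter groups without $3$--flats, we obtain the following.

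\begin{cor}
Among Coxeter systems with $1$--dimensional nerve, each of the following properties of the boundary of the Davis--Moussong complex is a quasi-isometry invariant: being locally connected, being a Menger curve, and being a \Sierpinski\ carpet. Among one-ended irreducible right-angled Coxeter groups on triangle-free graphs, the existence of a virtual factor separator is a quasi-isometry invariant.
\end{cor}

\subsection{Related Problems and Open Questions}

Earlier work on Question~\ref{quest:LC} relies on splittings. Mihalik--Ruane gave conditions on an amalgam that force all of its boundaries to be non--locally connected \cite{MR99}. Converses are known for certain right-angled Coxeter groups \cite{MRT07,CM14} and for groups with isolated flats \cite{HR21}. Our arguments for Theorems \ref{thm:Main} and~\ref{thm:Horo} involve neither splittings nor periodic flats. For the Tits boundary of a $2$--complex, Xie proved that the core is a quasi-isometry invariant \cite{Xie05}.

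Several of our tools have well-known sources. The bridging property of Section~\ref{sec:Bridging} is modeled on the condition $(\ddagger_M)$ of Bestvina--Mess \cite{BM91}. The use of compactly supported cohomology to extend geodesics is due to Ontaneda and Geoghegan--Ontaneda \cite{Ont05,GO07}. Section~\ref{sec:Menger} follows the strategy of Kapovich--Kleiner \cite{KK00}, and uses the van Kampen obstruction in the spirit of Bestvina--Kapovich--Kleiner \cite{BKK02}.

We do not settle Question~\ref{quest:LC} in general. Rational angles are needed only for Lemma~\ref{lem:Barrier}, which raises the following question.

\begin{quest}
Does every horoconnected $\CAT(0)$ space with a geometric group action have locally connected boundary?
\end{quest}

The absence of $3$--flats is needed only to apply Proposition~\ref{prop:NoEscape}. That proposition is false in dimension three, as shown by the Euclidean cone over a $\CAT(1)$ dunce hat. A new idea is thus required for the next question.

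\begin{quest}
Is horoconnectedness a quasi-isometry invariant of all $\CAT(0)$ groups?
\end{quest}

\section{Extendable sets in dimension two}

The main result of this section is Proposition~\ref{prop:NoEscape}, which we will apply in an asymptotic cone. Its proof uses reduced paths in $1$--dimensional spaces to measure angles that may exceed $\pi$.

We refer to \cite{BH99} for $\CAT(0)$ geometry. Each $\CAT(0)$ space has a basepoint $o$, and $|x|=d(o,x)$. We write $B(x,r)$ for open balls, $S_r$ for the sphere of radius $r$ about $o$, and $\cangle$ for comparison angles. The radial projection $\pi_r$ onto $S_r$ is defined outside $B(o,r)$. It is $1$--Lipschitz, and its restriction to $S_{r'}$ is $(r/r')$--Lipschitz. Homotopies of paths fix the endpoints.

\begin{defn}
A subset $W$ of a $\CAT(0)$ space $Z$ is \emph{extendable} if for each $x\in W$ and each $p\ne x$ in $Z$, the geodesic $[p,x]$ extends to a ray whose part beyond $x$ lies in $W$. An \emph{escape} of $W$ is a Lipschitz map $\Phi\colon W\times[0,\infty)\to Z$ such that $\Phi_0(x)=x$ and $|\Phi_s(x)|\ge (|x|+s)/L$ for some constant $L$.
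\end{defn}

\begin{prop}\label{prop:NoEscape}
Let $Z$ be a $\CAT(0)$ space whose compact subsets have dimension at most two. Then an extendable subset containing $o$ has no escape.
\end{prop}

\begin{lem}\label{lem:Reduced}
For $Z$ as above, compact subsets of $S_r$ have dimension at most one. Every path in $S_r$ other than a null-homotopic loop is homotopic in $S_r$ to a path $\rho$ with the following properties.
\begin{enumerate}
\item Every subpath of $\rho$ has least length in its homotopy class in $S_r$.
\item If $\beta$ is homotopic to $\rho$ in $S_r$, then each initial subpath of $\rho$ is homotopic to an initial subpath of $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K\subseteq S_r$ be compact. The map $K\times[0,1]\to Z$ given by $(k,t)\mapsto\pi_{r-\epsilon t}(k)$ has fibers of diameter at most $2\epsilon$, and its image has dimension at most two. Since $\epsilon$ is arbitrary, $\dim K+1=\dim(K\times[0,1])\le2$.

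In a $1$--dimensional compactum, every null-homotopic loop factors through a loop in a dendrite, and so contracts in its own image. Every other path is homotopic to a \emph{reduced} path, meaning one that does not restrict to a null-homotopic loop on any nondegenerate interval \cite[\S3]{CC06}. Take $\rho$ to be reduced. If $\beta$ is homotopic to $\rho$, then $\rho$ and $\beta$ lift to paths with common endpoints in a dendrite. The lift of $\rho$ is injective, so it is the unique arc between these endpoints. The lift of $\beta$ must visit all points of this arc in order. Both assertions follow, since subpaths of reduced paths are reduced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NoEscape}]
Suppose $W\ni o$ is extendable and has an escape $\Phi$. Enlarge $L$ so that $L\ge2$ and $\Phi$ is $L$--Lipschitz in each variable. We use $\Phi$ to define a bounded angle function on rays, and then use extendability to increase this function indefinitely.

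Let $x,x'\in W-B(o,Lr)$. Join $x$ to $x'$ by following $\Phi_s(x)$ for $0\le s\le T$, then the geodesic to $\Phi_T(x')$, and then $\Phi_s(x')$ backwards. If $T\ge Lr+L^2d(x,x')$, this path misses $B(o,r)$. Its homotopy class in $Z-B(o,r)$ is independent of $T$, and we call paths in this class \emph{$r$--standard}. For large $T$, the map $\Phi_T$ carries any given bounded set into a ball that misses $B(o,r)$. It follows that concatenations of $r$--standard paths are $r$--standard, and that every path in $W-B(o,Lr)$ is $r$--standard.

Call a ray from $o$ \emph{admissible} if it eventually lies in $W$. By extendability we may fix a ray $\xi$ from $o$ contained in $W$. For admissible $\eta$ and large $t$, project an $r$--standard path from $\xi(t)$ to $\eta(t)$ to the sphere $S_r$. The resulting homotopy class $\mathcal C_r(\eta)$ does not depend on $t$. Define
\[
  \Theta_r(\eta)=\frac1r\,\inf\bigl\{\operatorname{length}(\beta)\bigm|\beta\in\mathcal C_r(\eta)\bigr\}.
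\]
For $r<r'$, the map $\pi_r$ sends $\mathcal C_{r'}(\eta)$ into $\mathcal C_r(\eta)$. Hence $\Theta_r(\eta)$ is nondecreasing in $r$. For large $r$ we may take $t=Lr$ and $T=3L^3r$, which gives a standard path of length at most $8L^4r$. Therefore
\begin{equation}\label{eq:Bound}
  \Theta(\eta)=\lim_{r\to\infty}\Theta_r(\eta)\le 8L^4 .
\end{equation}
Extending $[\xi(1),o]$ beyond $o$ gives an admissible ray with $\Theta\ge2$.

Consider a Euclidean triangle in which sides of lengths $1$ and $L$ enclose an angle $a$. Let $e(a)$ be the exterior angle at the other end of the side of length $1$. The function $e$ is continuous and increasing, and $e(a)>a$ for $0<a<\pi$. Fix $0<\epsilon<1/4$ so small that
\[
   \kappa=e(\tfrac12-\epsilon)-\tfrac12-\epsilon>0 .
\]
Given an admissible $\eta$ with $\Theta(\eta)\ge2$, we will find an admissible $\eta'$ with $\Theta(\eta')\ge\Theta(\eta)+\kappa/2$. Iterating this step contradicts \eqref{eq:Bound}.

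Choose $r$ so large that $\Theta_{r/2}(\eta)\ge\Theta(\eta)-\epsilon$ and $\eta[Lr,\infty)\subseteq W$. Let $\rho\in\mathcal C_r(\eta)$ be given by Lemma~\ref{lem:Reduced}. Divide $\rho$ at a point $y$ into an initial part $\rho_0$ of length $r(\Theta_r(\eta)-\frac12)$ and a final part of length $r/2$. Put $\alpha=\cangle_o(y,\eta(r))$.

The final part lies in the closed ball of radius $r/2$ about $\eta(r)$, so it is homotopic outside $B(o,r/2)$ to the geodesic $[y,\eta(r)]$. By Alexandrov's lemma, the comparison angles at $o$ of the pieces of any subdivision of this geodesic sum to at most $\alpha$. Its projection to $S_{r/2}$ thus has length at most $\alpha r/2$. We obtain $\Theta_{r/2}(\eta)\le\Theta_r(\eta)-\frac12+\alpha$, and so $\alpha\ge\frac12-\epsilon$.

Let $x=\eta(Lr)$. Since $\cangle_o(y,x)\ge\alpha$, we have
\begin{equation}\label{eq:Exterior}
  \pi-\angle_y(o,x)\ge\pi-\cangle_y(o,x)\ge e(\tfrac12-\epsilon).
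\end{equation}
Extend $[y,x]$ beyond $x$ inside $W$. The convex function $|\cdot|$ increases along the extension because $|y|<|x|$. Choose $x'$ on the extension with $r'=|x'|$ large, and extend $[o,x']$ inside $W$ to an admissible ray $\eta'$.

Let $\beta$ be any path in $\mathcal C_{r'}(\eta')$. The segment $[x',x]$ and the tails of $\eta'$ and $\eta$ beyond $x'$ and $x$ lie in $W-B(o,Lr)$, so their subpaths are $r$--standard. Thus $\pi_r\bigl(\beta\cdot[x',x]\bigr)$ is homotopic to $\rho$. By Lemma~\ref{lem:Reduced}, some initial subpath of $\beta\cdot[x',x]$ projects to a path homotopic to $\rho_0$. Let $z$ be its endpoint. Then $y\in[o,z]$, so \eqref{eq:Exterior} gives
\[
   \angle_y(z,x')=\angle_y(z,x)\ge e(\tfrac12-\epsilon)>0.
\]
In particular $z\notin[x',x]$, and $z$ divides $\beta$ into two parts.

The first part has length at least $(r'/r)\operatorname{length}(\rho_0)$ by Lemma~\ref{lem:Reduced}. The second part joins $z$ to $x'$ outside $B(y,r'-r)$, so it has length at least $(r'-r)\angle_y(z,x')$. Consequently
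\[
  \Theta(\eta')\ge\Theta_{r'}(\eta')\ge\Theta(\eta)-\epsilon-\tfrac12+\Bigl(1-\frac r{r'}\Bigr)e(\tfrac12-\epsilon).
\]
For large $r'$ the right side is at least $\Theta(\eta)+\kappa/2$.
\end{proof}

\section{Horocones and the bridging property}\label{sec:Bridging}

From now on $X$ and $Y$ are unbounded proper $\CAT(0)$ spaces admitting geometric group actions. (Our theorems are trivial for bounded spaces.) In this section we isolate a uniform property that follows both from local connectivity of the boundary and from horoconnectedness.

By Geoghegan--Ontaneda \cite{GO07}, there is a constant $A_0$ such that for all $q,x\in X$ some ray $\gamma$ from $q$ satisfies $d\bigl(\gamma(d(q,x)),x\bigr)\le A_0$.

\begin{defn}
A geodesic ray $\gamma$ is an \emph{$A$--extension} of the pair $(q,x)$ if $d(\gamma(0),x)\le A$ and $d(q,\gamma(t))\ge d(q,x)+t-A$ for all $t\ge0$.
\end{defn}

Every pair has an $A_0$--extension. If $q$ and $x$ each move by at most $1$, an $A$--extension remains an $(A+3)$--extension. The next lemma says that a step directed almost away from $q$ nearly preserves the slope of every convex function. Throughout, $0\le c<1$.

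\begin{lem}\label{lem:Slope}
Let $u$ be convex and $1$--Lipschitz. If $0<d(x,z)\le d(q,x)$ and $d(q,z)\ge d(q,x)+c\,d(x,z)$, then
\begin{equation}\label{eq:Slope}
   \frac{u(z)-u(x)}{d(x,z)}\ge\frac{u(x)-u(q)}{d(q,x)}-2\sqrt{1-c}.
\end{equation}
\end{lem}

\begin{proof}
Let $t=d(x,z)$, and let $w\in[q,x]$ be at distance $t$ from $x$. Then $d(w,z)\ge(1+c)t$. By comparison, the midpoint of $[w,z]$ lies within $t\sqrt{1-c}$ of $x$. Hence $u(w)+u(z)\ge2u(x)-2t\sqrt{1-c}$. By convexity, $(u(x)-u(w))/t$ is at least $(u(x)-u(q))/d(q,x)$.
\end{proof}

For $d(q,x)\ge N$, let $E_{c,N}(q,x)$ be the set of $\eta\in\partial X$ such that
\[
  d(q,z)\ge d(q,x)+c\,d(x,z)\quad\text{for all $z\in[x,\eta)$ with $d(x,z)\ge N$.}
\]
For such $\eta$, inequality \eqref{eq:Slope} holds when $d(x,z)=N$. By convexity it holds at all later points of $[x,\eta)$ as well. The function $u=d(\cdot,[q,\eta))$ is bounded on $[x,\eta)$, so
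\begin{equation}\label{eq:Shadow}
   d\bigl(x,[q,\eta)\bigr)\le2\sqrt{1-c}\;d(q,x)\qquad\text{for all }\eta\in E_{c,N}(q,x).
\end{equation}

\begin{lem}\label{lem:LC}
Suppose $\partial X$ is locally connected. For all $A$ and $c$ there exists $N$ such that if $d(q,x)\ge N$, then the endpoints of any two $A$--extensions of $(q,x)$ are joined by a path in $E_{c,N}(q,x)$.
\end{lem}

\begin{proof}
Fix $c<c'<1$. We claim there is a $T$ with the following property. If $p\in[q,x]$ and $d(p,x)=T$, then the two endpoints are joined by a path of points $\eta$ for which $d(q,\cdot)$ increases by at least $c'$ along the first unit segment of $[p,\eta)$.

If not, take counterexamples $q_k,p_k,x_k$ with $T=k$. After translating and passing to a subsequence, $p_k$ converges in $X$ and $x_k$ converges to some $\xi\in\partial X$. An $A$--extension $\gamma$ satisfies $d(p_k,\gamma(t))\ge k+t-A$ and $d(x_k,\gamma(t))\le t+A$. By comparison, the ray $[p_k,\gamma(\infty))$ passes within $2\sqrt{Ak}$ of $x_k$. Thus the endpoints of both extensions converge to $\xi$. Since $\partial X$ is locally path connected, for large $k$ they are joined by paths that also converge to $\xi$. Along these paths the first unit segment of $[p_k,\eta)$ is uniformly close to that of $[p_k,x_k]$, a contradiction.

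For $\eta$ as in the claim, convexity shows that $d(q,\cdot)\ge d(q,p)+c't$ at time $t\ge1$ on $[p,\eta)$. At equal times the rays $[p,\eta)$ and $[x,\eta)$ are at most $T$ apart. So $d(q,\cdot)\ge d(q,x)-2T+c't$ at time $t$ on $[x,\eta)$, and any large $N$ will do.
\end{proof}

\begin{defn}
Let
\[
 P_{c,N}(q,x)=\bigl\{z\bigm| d(x,z)\le2N,\ \ d(q,z)\ge d(q,x)+c\,d(x,z)+1\bigr\}.
\]
The space $X$ has the \emph{bridging property} if for all $A$ and $c$, the following holds for all sufficiently large $N$. If $d(q,x)\ge2N$ and $\gamma,\gamma'$ are $A$--extensions of $(q,x)$, then $\gamma(N)$ and $\gamma'(N)$ are joined by a path in $P_{c,N}(q,x)$.
\end{defn}

Note that when $N$ is large in terms of $A$ and $c$, the set $P_{c,N}(q,x)$ contains the closed $A$--ball about $\gamma(N)$.

\begin{prop}\label{prop:Bridging}
If $\partial X$ is locally connected, or if $X$ is horoconnected, then $X$ has the bridging property.
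\end{prop}

\begin{proof}
Suppose $\partial X$ is locally connected. Apply Lemma~\ref{lem:LC} with some $c'>c$, and project the resulting path to the sphere of radius $N$ about $x$. For large $N$ this gives a path in $P_{c,N}(q,x)$ whose endpoints lie within $A$ of $\gamma(N)$ and $\gamma'(N)$.

Now suppose $X$ is horoconnected and that bridging fails for $q_k,x_k,\gamma_k,\gamma_k'$ and $N_k\to\infty$. After translating and passing to a subsequence, we have $x_k\to x$, $\gamma_k\to\gamma$, and $\gamma_k'\to\gamma'$. We may also assume that $d(q_k,\cdot)-d(q_k,x_k)$ converges to a Busemann function $b$. The functions
\[
  h_k=d(q_k,\cdot)-d(q_k,x_k)-c\,d(x_k,\cdot)
\]
then converge locally uniformly to $h=b-c\,d(x,\cdot)$. At time $t$ on $\gamma_k$ or $\gamma'_k$ we have $h_k\ge(1-c)t-2A$. Fix $t_0$ with $(1-c)t_0-2A>3$.

The set $\{h>2\}$ is the complement of a horocone. The points $\gamma(t_0)$ and $\gamma'(t_0)$ lie in deep components of it, and are therefore joined by a path in it. For large $k$, a small extension of this path joins $\gamma_k(t_0)$ to $\gamma_k'(t_0)$ in $P_{c,N_k}(q_k,x_k)$. Continuing along the two rays until time $N_k$ gives a contradiction.
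\end{proof}

\section{Walls and quasi-isometries}

The goal of this section is to carry a separating horocone across a quasi-isometry. We use Alexander--Spanier cohomology with compact supports and rational coefficients. Given a degree $n$ and an open set $U\subseteq Y$, let $M(U)$ be the image of $H_c^n(U)\to H_c^n(Y)$. For a proper map $\phi$ we have $\phi^*M(U)\subseteq M(\phi^{-1}U)$. The next lemma says that classes of top degree are sums of local ones.

\begin{lem}\label{lem:Local}
There exist $n$ and $D$ such that $M(B(y,D))\ne0$ for all $y\in Y$, and
$M(U)\subseteq\sum_{y\in U}M(B(y,D))$ for all open $U\subseteq Y$.
\end{lem}

\begin{proof}
Let $H$ act geometrically on $Y$. By \cite{Ont05} there is an equivariant homotopy equivalence $\phi\colon K\to Y$, where $K$ is a simplicial complex with a proper cocompact $H$--action. The finitely supported cochains $C^*$ of $K$ form a bounded complex of finitely generated projective $\Q H$--modules. Were it acyclic, it would be contractible, and so would its dual $C_*(K;\Q)$. Hence there is a largest degree $n$ in which it has nonzero cohomology. Some nonzero class is supported in a ball, and its translates give the first assertion.

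Since $C^*$ is exact above degree $n$, there is an equivariant projection $\Pi$ of $C^n$ onto the submodule of cocycles. By cocompactness, the cocycle $\Pi(\sigma^*)$ is supported uniformly close to $\sigma$ for each $n$--simplex $\sigma$. A class in $\phi^*M(U)$ is represented by a cocycle $z=\sum a_\sigma\sigma^*$ involving only simplices that meet $\phi^{-1}U$. Now write $z=\Pi(z)=\sum a_\sigma\Pi(\sigma^*)$, and return to $Y$ by an equivariant homotopy inverse of $\phi$.
\end{proof}

\begin{prop}\label{prop:Transfer}
Suppose $X$ and $Y$ are quasi-isometric, $X$ contains no $3$--flat, and $Y$ has the bridging property. Then $X$ is horoconnected.
\end{prop}

\begin{proof}
Suppose not. Choosing the basepoint suitably, we get a horocone $V=\{b\le c|\cdot|\}$ whose complement is a disjoint union of deep open sets $\Omega_1$ and $\Omega_2$. We will build a set that contradicts Proposition~\ref{prop:NoEscape}.

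Let $\Phi_s$ move each point of $X$ a distance $s$ toward the center of $b$. This flow is $1$--Lipschitz in each variable and lowers $b$ at unit speed, so it preserves $V$. For $x\in V$ we have both $|\Phi_s(x)|\ge|x|-s$ and $|\Phi_s(x)|\ge s-c|x|+b(o)$. Averaging with weights $1+c$ and $2$ gives
\begin{equation}\label{eq:Escape}
   |\Phi_s(x)|\ge\tfrac{1-c}{4}\bigl(|x|+s\bigr)-|b(o)| .
\end{equation}
Thus the identity of $V$ factors by proper maps through $V\times[0,\infty)$, which has trivial compactly supported cohomology. So $H_c^*(V)=0$, and
\[
   H^*_c(X)=H_c^*(\Omega_1)\oplus H_c^*(\Omega_2).
\]

Choose continuous quasi-inverse quasi-isometries $f\colon X\to Y$ and $g\colon Y\to X$. Their compositions are properly homotopic to the identities along geodesics, so $f^*$ is an isomorphism. With $n$ and $D$ from Lemma~\ref{lem:Local}, write $H_c^n(Y)=M_1\oplus M_2$, where $f^*M_i=H^n_c(\Omega_i)$. Define
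\[
  Y_i=\bigl\{y\in Y\bigm| M(B(y,D))\not\subseteq M_{3-i}\bigr\}
  \qquad\text{and}\qquad W=\overline{Y_1}\cap\overline{Y_2}.
\]
We have $Y=Y_1\cup Y_2$ since $M(B(y,D))\ne0$. So every path from $Y_1$ to $Y_2$ meets $W$.

Choose $D'$ such that $f^{-1}B(y,D+1)\subseteq B(g(y),D')$ for all $y$. If the latter ball lies in $\Omega_i$, then $M(B(y,D+1))\subseteq M_i$. In that case $y$ lies in $Y_i$ and not in $\overline{Y_{3-i}}$. Since each $\Omega_i$ is deep, the sets $Y_1$, $Y_2$, and $W$ are nonempty. Moreover $g(W)$ lies in the $D'$--neighborhood of $V$.

We claim that for each $c'<1$ there is an $N$ such that
\begin{equation}\label{eq:Step}
   W\cap P_{c',N}(p,y)\ne\emptyset\qquad\text{whenever $y\in W$ and $d(p,y)\ge2N$.}
\end{equation}
Take $N>D+1$ large enough for the bridging property with $A=A_0+D+1$. Let $\Psi\colon Y\to Y$ move each point a distance $N$ toward $p$, stopping at $p$. It is properly homotopic to the identity. Writing $B=B(y,D+1)$, we get
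\[
   M(B)\subseteq M(\Psi^{-1}B)\subseteq\sum_{z\in\Psi^{-1}B}M(B(z,D)).
\]
As $y\in W$, the left side lies in neither $M_1$ nor $M_2$. So for $i=1,2$ there is a point $z_i\in Y_i$ with $\Psi(z_i)\in B$. Choose a ray from $p$ that is within $A_0$ of $z_i$ at time $d(p,z_i)$. Its tail $\gamma_i$ starting at time $d(p,z_i)-N$ is an $A$--extension of $(p,y)$, and $d(\gamma_i(N),z_i)\le A_0$. By bridging, $z_1$ and $z_2$ are joined by a path in $P_{c',N}(p,y)$. This path meets $W$, proving \eqref{eq:Step}.

Take the basepoint of $Y$ in $W$. Let $Z=\lim_\omega(Y,d/k,o)$ be an asymptotic cone, and let $W_\omega\subseteq Z$ be the ultralimit of $W$. The maps $f$ and $g$ identify $Z$ with the corresponding cone of $X$ by a bi-Lipschitz homeomorphism preserving basepoints. By Kleiner \cite[Theorems A and C]{Kle99}, compact subsets of that cone have dimension at most the maximal dimension of a flat in $X$, hence at most two. The identification sends $W_\omega$ into the ultralimit of $V$. By \eqref{eq:Escape}, the flow $\Phi$ therefore induces an escape of $W_\omega$.

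It remains to see that $W_\omega$ is extendable. Let $y=(y_k)$ with $y_k\in W$, and let $p=(p_k)\ne y$. Choose $c_k\to1$ so slowly that the constants $N_k$ of \eqref{eq:Step} satisfy $N_k/k\to0$. For $\omega$--almost every $k$, iterating \eqref{eq:Step} gives a sequence $y_k=y_k^0,y_k^1,\dots$ in $W$ with steps of size at most $2N_k$ and
\[
  d(p_k,y_k^j)-d(p_k,y_k^i)\ge c_k\,d(y_k^i,y_k^j)+(j-i)\qquad\text{for } i<j.
\]
The ultralimit of these sequences is a geodesic ray in $W_\omega$ from $y$ along which $d(p,\cdot)$ grows at unit speed. Thus $W_\omega$ is extendable, contradicting Proposition~\ref{prop:NoEscape}.
\end{proof}

\section{Proof of the main theorem}

In this section we show that a rational $2$--complex with the bridging property has locally connected boundary. Bridging lets us push a path outward, but each push has a small angular error, and these errors could accumulate. We prevent this by enclosing the path in a barrier from which it can be steered away.

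\begin{lem}\label{lem:Barrier}
Let $X$ be a rational $2$--complex, let $a\in S_s$, and let $\epsilon>0$. There exist $0<\lambda<\epsilon$ and $0<\delta\le1$ such that the set
\[
   \Lambda=\bigl\{w\in X\bigm| |w|\ge s,\ d(\pi_s(w),a)=\lambda\bigr\}
\]
has the following property. If $w,w'\in\Lambda\cap S_t$, then $\pi_{t'}(w)=\pi_{t'}(w')$ whenever $0<t'\le t-d(w,w')/\delta$.
\end{lem}

\begin{proof}
Let all angles of faces lie in $(\pi/m)\Z$. Call $v\in S_s$ \emph{generic} if it lies in an open face, it is not the radial projection of a vertex, and the angle between the final segment of $[o,v]$ and a side of that face is not in $(\pi/m)\Z$.

Only countably many points fail to be generic. Indeed each edge meets $S_s$ at most twice. Also, two points $v,v'\in S_s$ in one open face cannot have the same radial direction, since $\angle_v(o,v')$ and $\angle_{v'}(o,v)$ are both less than $\pi/2$.

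The sphere $S_s$ meets each face in part of a convex curve, so it has finite length. By the coarea inequality, $\Lambda\cap S_s$ is finite for almost every $\lambda$. Fix $\lambda$ so that this set is finite and consists of generic points.

Consider a geodesic from $o$ through a generic point. Beyond that point it meets no vertex, and it crosses edges as a straight line in the unfolding of two faces. As in a rational billiard, the distance from the crossing angle to $(\pi/m)\Z$ is the same at every edge. So all geodesics from $o$ to $\Lambda$ cross edges outside $B(o,s)$ at angles in $[\psi,\pi-\psi]$, for a single $\psi>0$.

Let $w\ne w'$ lie in $\Lambda\cap S_t$. If $\pi_s(w)=\pi_s(w')$, then $[o,w]$ and $[o,w']$ separate at some radius $t_1>s$ by entering different faces along one edge. They do so at an angle of at least $2\psi$, whence $d(w,w')\ge2(t-t_1)\sin\psi$. Otherwise $d(w,w')\ge(t/s)\,d(\pi_s(w),\pi_s(w'))$, and the last distance takes only finitely many values. Any small $\delta$ now has the required property.
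\end{proof}

\begin{prop}\label{prop:Rational}
If a rational $2$--complex $X$ has the bridging property, then $\partial X$ is locally connected.
\end{prop}

\begin{proof}
Identify $\partial X$ with the space of rays from $o$. Fix a ray $\xi$ and numbers $s,\epsilon>0$. It suffices to show that every $\xi'$ near $\xi$ lies with $\xi$ in a continuum of rays $\eta$ satisfying $d(\eta(s),\xi(s))<\epsilon$.

Apply Lemma~\ref{lem:Barrier} with $a=\xi(s)$. Choose $c$ with $2\sqrt{1-c}\le\delta/30$, and choose $N$ by the bridging property for $c$ and $A=A_0+3$. Set $D=2N$ and $\ell=15D/\delta$.

We first assign a target $q(x)$ to each $x$ with $|x|\ge s+\ell$. Let $q_0(x)=\pi_{|x|-\ell}(x)$. When $d(x,\Lambda)\le3D$, let $q_1(x)=\pi_{|x|-\ell}(w)$ for any $w\in\Lambda\cap B(x,5D)$. Two such points $w$ project to points at most $10D$ apart on $S_{|x|-5D}$. By Lemma~\ref{lem:Barrier}, the point $q_1(x)$ is thus independent of $w$, and so is continuous in $x$.

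Put $q=q_1$ where $d(\cdot,\Lambda)\le2D$ and $q=q_0$ where $d(\cdot,\Lambda)\ge3D$. In between, interpolate continuously along $[q_1,q_0]$. By convexity of balls,
\[
    |q(x)|\le|x|-\ell\qquad\text{and}\qquad \ell\le d(q(x),x)\le2\ell .
\]

We claim that if $d(x,\Lambda)\ge D$ and $z\in P_{c,N}(q(x),x)$, then
\begin{equation}\label{eq:Steer}
    |z|\ge|x|+\tfrac14\qquad\text{and}\qquad d(z,\Lambda)\ge D .
\end{equation}
Note that $1\le d(x,z)\le D$. The first inequality follows from Lemma~\ref{lem:Slope} with $u=|\cdot|$. For the second, suppose $d(z,w)<D$ for some $w\in\Lambda$. Then $d(x,w)<2D$, so $q(x)=q_1(x)\in[o,w]$ and $[q(x),w]\subseteq\Lambda$. Let $u$ be the distance to this segment. We have $u(q(x))=0$ and $u(x)\ge D$, and $D/2\ell=\delta/30$. Lemma~\ref{lem:Slope} gives $u(z)\ge u(x)\ge D$, a contradiction.

By convexity, the rays $\xi'$ with $d(\xi'(s),\xi(s))\le\lambda/2$ diverge from $\Lambda$ at a uniform linear rate. Fix $t_0\ge s+\ell+1$ such that all of them stay at least $3D+1$ from $\Lambda$ from time $t_0$ on. Let $\xi'$ be such a ray with $d(\xi'(t_0),\xi(t_0))\le1$. We construct paths $\beta_j$ from $\xi(t_0+jN)$ to $\xi'(t_0+jN)$ on which
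\[
    d(\cdot,\Lambda)\ge D\qquad\text{and}\qquad|\cdot|\ge t_0-1+j/4 .
\]

Let $\beta_0$ be the geodesic. Given $\beta_j$, subdivide it by points $x_0,\dots,x_k$ so that consecutive points, and also their targets, are at most $1$ apart. Choose an $A_0$--extension $\gamma_i$ of $(q(x_i),x_i)$, taking the tails of $\xi$ and $\xi'$ for $i=0$ and $i=k$. By bridging, $\gamma_i(N)$ and $\gamma_{i+1}(N)$ are joined in $P_{c,N}(q(x_i),x_i)$. By \eqref{eq:Steer}, the concatenation of these paths will serve as $\beta_{j+1}$.

Since $\beta_j$ misses $\Lambda$, its projection to $S_s$ stays within $\lambda$ of $\xi(s)$. A subsequence of the $\beta_j$ converges in the Hausdorff topology on $X\cup\partial X$, and its limit is the desired continuum.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Horo}]
Parts (1) and (2) of Theorem~\ref{thm:Horo} follow from Propositions \ref{prop:Bridging} and~\ref{prop:Transfer}. One direction of (3) is the case $Y=X$ of (2). The other follows from Propositions \ref{prop:Bridging} and~\ref{prop:Rational}. A $2$--complex contains no $3$--flat, so (2) and (3) imply Theorem~\ref{thm:Main}.
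\end{proof}

\section{Menger and \Sierpinski\ boundaries}\label{sec:Menger}

A $1$--dimensional Peano continuum without local cut points is the \Sierpinski\ carpet if it is planar \cite{Why58}. It is the Menger curve if no nonempty open subset is planar \cite{And58}. To prove Theorem~\ref{thm:Menger} we must therefore control local cut points and planarity.

A geodesic line \emph{coarsely separates} $X$ if the complement of some metric neighborhood of it has two components that contain points arbitrarily far from the line.

\begin{lem}\label{lem:Cut}
If $\partial X$ is locally connected and has a local cut point, then some geodesic line coarsely separates $X$.
\end{lem}

\begin{proof}
Let $U$ be a connected open neighborhood of $\xi$ such that $U-\{\xi\}$ is a disjoint union of nonempty open sets $U_1$ and $U_2$. Choose arcs $\alpha_i$ in $U_i\cup\{\xi\}$ starting at $\xi$. Regard $\xi$ as a ray from $o$. For $x\in X$, let $u(x)$ be the distance to this ray and let $\xi(t(x))$ be the nearest point. For constants $K$ and $D$ to be chosen, put
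\[
   \mathcal R=\{x\mid D\le u(x)\le t(x)/K\}\qquad\text{and}\qquad q(x)=\xi\bigl(t(x)-Ku(x)\bigr).
\]
On $\mathcal R$ we have $u(x)\le d(q(x),x)\le(K+1)u(x)$ and $|x|-|q(x)|\ge Ku(x)$.

Choose $c$ with $2\sqrt{1-c}<1/(K+1)$. Take $N$ from Lemma~\ref{lem:LC} with $A=A_0+3$, and let $D\ge N$. Suppose $x\in\mathcal R$ and $\eta\in E_{c,N}(q(x),x)$. By \eqref{eq:Slope}, the function $u$ is unbounded on $[x,\eta)$, so $\eta\ne\xi$. Applying \eqref{eq:Slope} to $|\cdot|$ gives $\eta\in E_{c',N}(o,x)$ with $c'=(K-1)/(K+1)$. By \eqref{eq:Shadow}, the ray $[o,\eta)$ passes within $2\sqrt{1-c'}\,|x|$ of $x$, while $\xi$ passes within $|x|/K$ of $x$. Hence $\eta\in U$, provided $K$ and $D$ are large.

By Lemma~\ref{lem:LC}, all $A$--extensions of $(q(x),x)$ now end in the same set $U_i$. Call $i$ the \emph{color} of $x$. Nearby points have a common $A$--extension, so color is locally constant on $\mathcal R$.

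We may take $K$ so large that $u>t/K$ eventually holds along the ray to the far end of each $\alpha_i$. For large $T$, the projection of $\alpha_i$ to $S_T$ is then a path from $\xi(T)$ to a point with $u>t/K$. It contains a subpath $\beta_i^T$ in $\mathcal R\cap\{u\ge D+2\}$ that starts where $u=D+2$ and ends where $u=t/K$. At the endpoint we have $q=o$, so $\beta^T_i$ has color $i$. Also $u\ge T/(K+1)$ at the endpoint, and each $x\in\beta_i^T$ lies within $2u(x)$ of $\xi(T)$.

Translate $\xi(T)$ into a fixed compact set and let $T\to\infty$ along a subsequence. The translates of $\xi$ converge to a line $\ell$, and the initial points of the $\beta^T_i$ converge to points $a_i$. Taking Hausdorff limits of initial subpaths, we see that the component of $a_i$ in $\{d(\cdot,\ell)>D+1\}$ contains points arbitrarily far from $\ell$. A path from $a_1$ to $a_2$ in this set would, for large $T$, give a path in $\mathcal R$ between points of different colors. So $\ell$ coarsely separates $X$.
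\end{proof}

\begin{lem}\label{lem:Planar}
Suppose $X$ and $Y$ are quasi-isometric. If $\partial X$ is locally connected and planar, then $K_5$ does not embed in $\partial Y$.
\end{lem}

\begin{proof}
We use the homological van Kampen theorem \cite[\S2]{GPPTW}. It states that no mod~$2$ chain map from the simplicial chains of $K_5$ to the singular chains of $\R^2$ sends each vertex to an odd number of points and disjoint simplices to chains with disjoint supports.

Suppose $K_5\subseteq\partial Y$, and let $g\colon Y\to X$ be a continuous quasi-isometry. Regarding points of $K_5$ as rays, define $F\colon K_5\times[0,\infty)\to X$ by $F(\eta,t)=g(\eta(t))$. Disjoint compact sets of rays diverge linearly. So there is a $\kappa>0$ such that for all large $R$, any two values of $F$ lying within $1$ of $S_R$ and coming from disjoint simplices of $K_5$ are at least $\kappa R$ apart. Choose $c$ with $8\sqrt{1-c}<\kappa/2$, take $N$ from Lemma~\ref{lem:LC} with $A=A_0+3$, and let $R$ be large.

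Choose $T$ with $|F|>R+1$ on $K_5\times\{T\}$. On a fine triangulation of $K_5\times[0,T]$, approximate $|F|$ within $1$ by a simplexwise linear function that does not take the value $R$ at any vertex. Its level set at $R$ is a finite graph $\Gamma$. Over each vertex of $K_5$ it has an odd number of points. Over each edge it is a compact $1$--manifold bounded by the points over the two ends. We may assume that $F$ maps adjacent vertices of $\Gamma$ to points at most $1$ apart.

Send each vertex $v$ of $\Gamma$ to the endpoint of an $A_0$--extension of $(o,F(v))$. By Lemma~\ref{lem:LC}, this extends to a map $\Gamma\to\partial X\subseteq\R^2$ sending each edge into $E_{c,N}(o,F(v))$ for one of its vertices $v$. If the sets $E_{c,N}(o,F(v))$ and $E_{c,N}(o,F(v'))$ meet, then \eqref{eq:Shadow} gives
\[
   d(F(v),F(v'))\le8\sqrt{1-c}\,(R+1)+2<\kappa R .
\]
So the parts of $\Gamma$ over disjoint simplices have disjoint images. Assigning to each simplex the image of the part over it gives a forbidden chain map.
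\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Menger}]
Both groups are one-ended, so by Theorem~\ref{thm:Main} the boundary $\partial X$ is a nondegenerate Peano continuum. It is $1$--dimensional, being the inverse limit of the spheres $S_r$.

Suppose $\partial X$ has a local cut point. By Lemma~\ref{lem:Cut}, a quasi-line separates the Cayley graph of $H$. Papasoglu's theorem \cite{Pap05} then says that $H$ is commensurable to a surface group or splits over a two-ended subgroup. In the first case $\partial Y$ is a circle. In the second, the two limit points of that subgroup separate $\partial Y$ \cite{PS09}. Neither is possible, so $\partial X$ has no local cut point.

Next we show that $G$ contains a rank one isometry. Subdivide $X$ barycentrically and collapse free faces, one orbit at a time. This yields a simply connected invariant subcomplex $X'$ without free faces. Its links are subgraphs of links of $X$, so it is $\CAT(0)$ in its length metric. As $G$ is one-ended, each edge of $X'$ lies in at least two triangles.

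By Ballmann--Brin \cite{BB95}, either $G$ has a rank one element on $X'$, or $X'$ is a product of two trees or a thick Euclidean building. In the latter cases $X'$ is isometric to a rational $2$--complex, so $\partial X'$ is locally connected by Theorem~\ref{thm:Main}. However $\partial X'$ has an open subset homeomorphic to the product of a Cantor set and an interval, unless $X'$ is the plane. The plane is excluded since $\partial Y$ is not a circle. Thus $G$ has a rank one element on $X'$. It also has rank one on $X$, since an axis has rank one exactly when it is Morse \cite{BF09,CS15}.

Rank one elements act on $\partial X$ with north--south dynamics \cite[\S III.3]{Bal95}, and their pairs of fixed points are dense in $\partial X\times\partial X$ \cite{Ham09}. So every proper closed subset of $\partial X$ can be translated into every nonempty open set. If $\partial X$ contains a nonplanar graph, then no nonempty open subset is planar, and $\partial X$ is the Menger curve. Otherwise we apply Claytor's theorem that a Peano continuum with no cut point and no nonplanar graph embeds in $S^2$ \cite{Cla34}. In that case $\partial X$ is the \Sierpinski\ carpet.

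Finally, the Menger curve contains $K_5$. By Lemma~\ref{lem:Planar}, applied in both directions, it is impossible for one of $\partial X$ and $\partial Y$ to be the carpet and the other the Menger curve.
\end{proof}

\end{document}
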